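# A short proof of the Holzmann–Meister theorem on root-n consistent matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzmann and Meister proved that integrating a local polynomial fit on a fixed number $K$ of nearest neighbours estimates the integral of a sufficiently smooth regression function at the parametric rate. We give a short, self-contained proof. Variance and bias both follow by Cauchy–Schwarz from one moment bound at a single point, and that bound follows from scaling and one exchange of integrals. The proof also needs far fewer neighbours. For local linear fits in dimension $d$ it needs $K\ge d+3$, which is sharp.

## 1. The theorem and previous work

Let $(Y_j,Z_j)$, $1\le j\le n$, be independent copies of $(Y,Z)\in\mathbb R\times\mathbb R^d$. Put $G(z)=\mathbb E[Y\mid Z=z]$ and $\mathcal Z=\sigma(Z_1,\dots,Z_n)$. We assume throughout:

**(A)** $Z$ is supported on a compact convex set $S$ of diameter $\Delta$. Its density satisfies $0<\rho\le f_Z\le\bar\rho$ on $S$, and $\operatorname{var}(Y\mid Z)\le\sigma^2$.

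Let $\mathcal P$ be the space of real polynomials on $\mathbb R^d$ of degree at most $L$, and let $N=\binom{d+L}{L}$ be its dimension. For $z\in S$, fit a polynomial in $\mathcal P$ by least squares to the $K$ observations whose $Z_j$ are nearest to $z$. Call its value at $z$ $\widehat G(z)$. For a Borel set $S^*\subseteq S$, define
$$
\Psi=\int_{S^*}G(z)\,dz,\qquad \widehat\Psi=\int_{S^*}\widehat G(z)\,dz .
$$
This is the estimator of Holzmann and Meister [2], who write $Y=g(U,Z)$ and split the integral over Voronoi cells of order $K$.

Their main result [2, Theorem 1] assumes that the $\rho'$-neighbourhood of $S^*$ lies in $S$, and that the derivatives of $G$ of order $L$ are $\beta$-Hölder with constant $C_H$. It allows any $K\ge1$ if $L=0$, and otherwise requires
$$
K\ge 2+(2D+1)N,\qquad D=d\binom{d+L}{L-1}.
$$
Its conclusion is
$$
\mathbb E\operatorname{var}(\widehat\Psi\mid\mathcal Z)\le \frac{C\sigma^2}{n},\qquad
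\mathbb E\big(\mathbb E[\widehat\Psi\mid\mathcal Z]-\Psi\big)^2\le C\,C_H^2\,n^{-2(L+\beta)/d}. \tag{1}
$$
The mean squared error is therefore $O(1/n)$ when $L+\beta\ge d/2$. The set on which the Hölder condition must hold needs some care, which we discuss in Section 4.

Viel, Truquet and Yamane [6] removed the interior condition for the corresponding matching estimator. Viel [5] treated unbounded supports by adapting the technique of [2], with $K\ge(2D+1)N$.

For least squares alone, Mourtada [3] derived negative moments of the smallest eigenvalue of a Gram matrix from small-ball bounds. Storn [4] obtained such estimates for polynomial features with a sample size of order $LN$. We use none of these results.

## 2. What is new

Put $a=\rho/(2\bar\rho\Delta^d)$. Unless stated otherwise, constants $C$ depend only on $d,L,K,\rho,\bar\rho,\Delta$.

**Theorem.** *Assume* (A). *Let $d\ge1$, $L\ge0$ and $n\ge K>L(N+1)$, and let $S^*\subseteq S$ be any Borel set.*

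(a) *We have $\mathbb E\operatorname{var}(\widehat\Psi\mid\mathcal Z)\le C\sigma^2/n$.*

(b) *Let $H,F\ge0$, $\delta>0$ and $0<s\le L+1$. Suppose that for each $z\in S^*$ there is $T_z\in\mathcal P$ with*
$$
|G(y)-T_z(y)|\le H|y-z|^s+F\,\mathbf 1\{|y-z|\ge\delta\}\qquad(y\in S). \tag{T}
$$
*Then*
$$
\mathbb E\big(\mathbb E[\widehat\Psi\mid\mathcal Z]-\Psi\big)^2\le C\eta_n,
\qquad \eta_n:=H^2n^{-2s/d}+F^2e^{-an\delta^d}.
$$

If $G$ satisfies the Hölder condition on $S$, Taylor's formula gives (T) with
$$
s=L+\beta,\qquad H=C_H\,d^{L/2}/L!,\qquad F=0.
$$
This yields (1). Every $K$ allowed in [2] is covered, since for $L\ge1$ we have $D\ge L$ and hence $(2D+1)N>L(N+1)$. The term with $F$ is needed only when $G$ is smooth merely near $S^*$.

The main contribution is the proof. The argument in [2] uses eight lemmas, and its ingredients are replaced as follows.

| Task | In [2] | Here |
|---|---|---|
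| Variance | Joint moments of pairs of Voronoi cells, summed over overlap patterns | One weighted Cauchy–Schwarz inequality |
| Bias | A second calculation over pairs of cells | The same one-point bound as for the variance |
| Law of the neighbours | Conditional densities given the farthest neighbour | The bound $f_Z\le\bar\rho$ and scaling |
| Stability of the fit | Small-ball bound for a Vandermonde determinant, passage to the least eigenvalue, amplification over $2D+1$ blocks | A sublevel bound for one polynomial of degree $L$, and Tonelli's theorem |

The range of $K$ is also new, to my knowledge. The smallest permitted values are:

| $(d,L)$ | (2,1) | (3,1) | (4,2) | (6,3) |
|---|---|---|---|---|
| Holzmann–Meister [2] | 17 | 30 | 737 | 36374 |
| Viel [5] | 15 | 28 | 735 | 36372 |
| This paper | 5 | 6 | 33 | 256 |

Section 3 is the entire proof. Sections 4–6 contain complements, including the two-sample theorem of [2] and sharpness for $L=1$.

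## 3. Proof of the theorem

Write $\lambda$ for Lebesgue measure, $B$ for the closed unit ball of $\mathbb R^d$, and $v=\lambda(B)$. For $p\in\mathcal P$, put $\|p\|=\max_B|p|$.

### 3.1 Least squares weights

Since $K\ge N$, for almost every $x=(x_1,\dots,x_K)\in(\mathbb R^d)^K$ no nonzero $p\in\mathcal P$ vanishes at all the $x_j$. Indeed, each new generic point lowers the dimension of the space of polynomials vanishing at the points so far, until that dimension is zero.

Let $\xi(y)$ be the vector of monomials of degree at most $L$. For such $x$ we can define the polynomial
$$
k_x(y)=\xi(0)^\top\Big(\sum_j\xi(x_j)\xi(x_j)^\top\Big)^{-1}\xi(y).
$$
The least squares fit to data $(x_j,y_j)$ takes the value $\sum_jk_x(x_j)y_j$ at $0$. In particular,
$$
\sum_jk_x(x_j)p(x_j)=p(0)\qquad(p\in\mathcal P). \tag{2}
$$
By (2) and Cauchy–Schwarz, with equality for $p$ proportional to $k_x$,
$$
u(x):=\sum_jk_x(x_j)^2=\max\Big\{p(0)^2:\ p\in\mathcal P,\ \sum_jp(x_j)^2\le1\Big\}. \tag{3}
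$$
This is the classical extremal property of the Christoffel function. As $\mathcal P$ is invariant under dilations, it shows that $u(tx)=u(x)$ for all $t>0$.

### 3.2 The function $u$ is locally integrable

The first lemma is a weak form of the Remez–Brudnyi–Ganzburg inequality [1]. We prove it by factoring along rays, the argument that [2] applies to a determinant.

**Lemma 1.** *If $L\ge1$ and $p\in\mathcal P$, then*
$$
\mu(p):=\lambda\{y\in B:|p(y)|\le2\}\le C(1+\|p\|)^{-1/L}.
$$

*Proof.* Since $\mu(p)\le v$, we may assume that $\varepsilon:=(2/\|p\|)^{1/L}\le1/2$. Choose $y_0\in B$ with $|p(y_0)|=\|p\|$. For a unit vector $\theta$, factor
$$
p(y_0+t\theta)=p(y_0)\prod_i(1-t/\zeta_i),
$$
with at most $L$ complex roots $\zeta_i$.

Suppose that $t\ge0$ and $y_0+t\theta$ lies in the sublevel set. Then $t\le2$ and the product has modulus at most $\varepsilon^L$, so $|1-t/\zeta_i|\le\varepsilon$ for some $i$. This forces $|\zeta_i|\le2t\le4$, and hence $|t-\zeta_i|\le4\varepsilon$.

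Each ray from $y_0$ therefore meets the set in length at most $8L\varepsilon$. Polar coordinates about $y_0$ give $\mu(p)\le C\varepsilon$. ∎

**Lemma 2.** *If $K>L(N+1)$, then $I:=\int_{B^K}u(x)\,dx<\infty$.*

*Proof.* If $L=0$, then $u=1/K$. So let $L\ge1$. Identify $\mathcal P$ with $\mathbb R^N$ through coefficients, so that $p(0)$ is one of the coordinates. The set $A=\{q\in\mathcal P:q(0)=0,\ \|q\|\le1\}$ has $(N-1)$-dimensional volume $\omega>0$.

Fix a generic $x\in B^K$. By (3) there is $p_x\in\mathcal P$ with $p_x(0)=\sqrt{u(x)}$ and $|p_x(x_j)|\le1$ for all $j$. Every polynomial in the cylinder
$$
\{tp_x+q:\ 0\le t\le1,\ q\in A\}
$$
has modulus at most $2$ at every $x_j$. For $0\le h\le\sqrt{u(x)}$, the slice $\{p(0)=h\}$ of this cylinder is a translate of $A$. Integrating $p(0)$ over the cylinder thus gives
$$
\frac\omega2\,u(x)=\omega\int_0^{\sqrt{u(x)}}h\,dh
\le\int_{\mathcal P}|p(0)|\prod_{j=1}^K\mathbf 1\{|p(x_j)|\le2\}\,dp .
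$$
Now integrate over $x\in B^K$. By Tonelli's theorem and Lemma 1,
$$
\frac\omega2\,I\le\int_{\mathcal P}|p(0)|\,\mu(p)^K\,dp
\le C\int_{\mathcal P}(1+\|p\|)^{1-K/L}\,dp .
$$
The last integral is finite because $K/L-1>N=\dim\mathcal P$. ∎

### 3.3 A bound at one point

Fix $z\in S$. Let $J(z)$ be the set of indices of its $K$ nearest neighbours, and let $R(z)$ be the distance to the farthest of them. Ties have probability zero.

Applying Section 3.1 to $x=(Z_j-z)_{j\in J(z)}$, we write
$$
\widehat G(z)=\sum_{j=1}^nw_j(z)Y_j,
$$
where $w_j(z)=0$ for $j\notin J(z)$ and $\sum_jw_j(z)^2=u(x)$. Define
$$
Q(z)=e^{anR(z)^d}\sum_{j=1}^nw_j(z)^2 .
$$

**Lemma 3.** *For every $z\in S$ and $n\ge K$, we have $\mathbb E\,Q(z)\le(e\bar\rho/a)^KI$.*

*Proof.* Let $0\le r\le\Delta$. By convexity, the set $z+(r/\Delta)(S-z)$ lies in $S$ and within distance $r$ of $z$. Since $\lambda(S)\ge1/\bar\rho$,
$$
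P_r:=\mathbb P(|Z-z|\le r)\ge\rho\,\lambda(S)(r/\Delta)^d\ge2ar^d .
$$

Put $r(x)=\max_j|x_j|$. Given $Z_j=z+x_j\in S$ for $1\le j\le K$, the probability that $J(z)=\{1,\dots,K\}$ is
$$
(1-P_{r(x)})^{n-K}\le e^{K-nP_{r(x)}}\le e^{K}e^{-2an\,r(x)^d}.
$$
By exchangeability and $f_Z\le\bar\rho$, it follows that
$$
\mathbb E\,Q(z)\le\binom nK(e\bar\rho)^K\int_{(\mathbb R^d)^K}u(x)\,e^{-an\,r(x)^d}\,dx .
$$
Since $u$ is invariant under dilations, this integral equals
$$
\int_0^\infty e^{-t}\int_{\{an\,r(x)^d\le t\}}u(x)\,dx\,dt
=\int_0^\infty e^{-t}\Big(\frac t{an}\Big)^KI\,dt
=\frac{K!\,I}{(an)^K}.
$$
Finally, $\binom nKK!\le n^K$. ∎

### 3.4 Variance and bias

By Lemmas 2 and 3, $\mathbb E\,Q(z)\le C$ for all $z\in S$. Also $\lambda(S^*)\le1/\rho$.

**Proof of (a).** We have $\int_{\mathbb R^d}e^{-an|y|^d}dy=v/(an)$, and $w_j(z)=0$ unless $|z-Z_j|\le R(z)$. Cauchy–Schwarz gives
$$
\begin{aligned}
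\Big(\int_{S^*}|w_j(z)|\,dz\Big)^2
&\le\int_{\mathbb R^d}e^{-an|z-Z_j|^d}dz\int_{S^*}w_j(z)^2e^{an|z-Z_j|^d}dz\\
&\le\frac v{an}\int_{S^*}w_j(z)^2e^{anR(z)^d}dz .
\end{aligned}\tag{4}
$$
The right side has finite mean, so $\widehat\Psi=\sum_jY_j\int_{S^*}w_j$ is well defined almost surely. The $Y_j$ are independent given $\mathcal Z$. Summing (4) over $j$, we obtain
$$
\mathbb E\operatorname{var}(\widehat\Psi\mid\mathcal Z)
\le\sigma^2\,\mathbb E\sum_j\Big(\int_{S^*}w_j\Big)^2
\le\frac{v\sigma^2}{an}\int_{S^*}\mathbb E\,Q(z)\,dz
\le\frac{C\sigma^2}n .
$$

**Proof of (b).** Let $b(z)=\mathbb E[\widehat G(z)\mid\mathcal Z]-G(z)$. Condition (T) gives $T_z(z)=G(z)$, so by (2),
$$
b(z)=\sum_{j\in J(z)}w_j(z)\,\big(G(Z_j)-T_z(Z_j)\big). \tag{5}
$$
Write $R=R(z)$. Since $0<s\le L+1$, we have $R^{2s}\le Cn^{-2s/d}e^{anR^d}$. Also $\mathbf 1\{R\ge\delta\}\le e^{-an\delta^d}e^{anR^d}$. Hence Cauchy–Schwarz and (T) give
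$$
b(z)^2\le2K\big(H^2R^{2s}+F^2\mathbf 1\{R\ge\delta\}\big)\sum_jw_j(z)^2
\le C\eta_n\,Q(z). \tag{6}
$$
Therefore
$$
\mathbb E\big(\mathbb E[\widehat\Psi\mid\mathcal Z]-\Psi\big)^2
=\mathbb E\Big(\int_{S^*}b\Big)^2
\le\lambda(S^*)\int_{S^*}\mathbb E\,b(z)^2\,dz\le C\eta_n .
$$
This completes the proof of the theorem. ∎

## 4. When $G$ is smooth only near $S^*$

The Hölder class in [2] is defined on the $\rho'$-neighbourhood of $S^*$. The proof there, however, applies the Taylor remainder bound to every neighbour $Z_j$, wherever in $S$ it lies. The hypothesis actually used is thus (T) with $F=0$, and under it we have proved exactly (1).

If $G$ is unrestricted outside that neighbourhood, the uniform bias bound in (1) is false. To see this, take $Z$ uniform on $S=5B$, with $S^*=B$ and $\rho'=1$. Let $Y=G(Z)$, where $G(y)=t\,\mathbf 1\{|y|>3\}$. Then $G$ vanishes on the neighbourhood and $\Psi=0$. With probability $(1-(3/5)^d)^n$, all responses equal $t$, and then $\widehat\Psi=tv$. So the mean squared conditional bias is at least
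$$
t^2v^2\big(1-(3/5)^d\big)^n,
$$
which is unbounded in $t$.

Under the purely local hypothesis, an exponentially small term depending on the size of $G$ is therefore unavoidable. Our theorem supplies it. Let $T_z$ be the Taylor polynomial, keep $s$ and $H$ as in Section 2, and take
$$
\delta=\rho',\qquad F=\sup_{z\in S^*,\,y\in S}|G(y)-T_z(y)| .
$$
The Taylor coefficients are bounded on the compact closure of $S^*$, so $F<\infty$ whenever $G$ is bounded on $S$.

For the values of $K$ in [2], it is even enough that $G\in L^2(S)$. One may then replace $F^2$ by the finite quantity
$$
F_2^2=\sup_{z\in S^*}\int_S(G-T_z)^2,
$$
with $C$ now depending also on $\delta$.

To prove this, apply Cauchy–Schwarz to (5). Neighbours at distance less than $\delta$ are handled as in (6). By the exchangeability step of Lemma 3, the other neighbours contribute to the bound on $\mathbb E\,b(z)^2$ at most
$$
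Cn^Ke^{-2an\delta^d}\int_{(S-z)^K}u(x)\,(G-T_z)^2(z+x_K)\,dx .
$$
If $L=0$, then $u\le1$. If $L\ge1$, deleting $x_K$ can only increase $u$, by (3), and Lemma 2 applies after scaling to the remaining $K-1>L(N+1)$ points. In both cases the integral is at most $CF_2^2$. The claim follows because $n^Ke^{-an\delta^d}$ is bounded in $n$.

## 5. The two-sample matching estimator

Let $X_1,\dots,X_m$ be an i.i.d. sample with density $f$, independent of the labelled data. Put
$$
\Phi=\int_{S^*}Gf,\qquad
\widehat\Phi=\frac1m\sum_{i=1}^m\mathbf 1_{S^*}(X_i)\,\widehat G(X_i).
$$
For bounded $f$, the next statement gives Theorem 2 of [2]. Square-integrability conditions of this kind also appear in [5].

**Corollary.** *Under the hypotheses of part* (b) *of the theorem, suppose that $|G|\le C_G$ on $S^*$ and $f\in L^2(S^*)$. Then*
$$
\mathbb E(\widehat\Phi-\Phi)^2\le
C\Big(\frac{\sigma^2+C_G^2}m+\frac{\sigma^2}n\int_{S^*}f^2+\eta_n\Big).
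$$

*Proof.* Given the labelled data, $\widehat\Phi$ is an average of i.i.d. variables with mean $\int_{S^*}\widehat Gf$. Thus
$$
\mathbb E(\widehat\Phi-\Phi)^2\le
\frac1m\int_{S^*}\mathbb E[\widehat G^2]\,f
+\sigma^2\,\mathbb E\sum_j\Big(\int_{S^*}w_jf\Big)^2
+\mathbb E\Big(\int_{S^*}bf\Big)^2 .
$$
For the first term, (6) and Lemma 3 give
$$
\mathbb E\,\widehat G(z)^2\le\sigma^2\,\mathbb E\,Q(z)+2C_G^2+2\,\mathbb E\,b(z)^2
\le C(\sigma^2+C_G^2+\eta_n).
$$
The second term is at most $C\sigma^2n^{-1}\int_{S^*}f^2$, by (4) with $w_jf$ in place of $w_j$. The third is at most $\int_{S^*}\mathbb E[b^2]f\le C\eta_n$, by Cauchy–Schwarz and $\int f=1$. ∎

## 6. Sharpness for local linear fits

For $L=1$, our condition is $K\ge d+3$. If $K\le d$, the affine fit is not determined by the data. The two remaining values also fail.

**Proposition.** *Let $L=1$ and $K\in\{d+1,d+2\}$. Let $Z$ be uniform on $5B$, let $S^*=B$, and let $\operatorname{var}(Y\mid Z)=1$. Then $\mathbb E\operatorname{var}(\widehat\Psi\mid\mathcal Z)=\infty$ for every $n\ge K$.*

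*Proof.* Consider the event that $Z_1,\dots,Z_K\in B$ and $|Z_j|>3$ for all $j>K$. On it, every $z\in B$ has $J(z)=\{1,\dots,K\}$. So $\widehat G$ is affine on $B$ and $\widehat\Psi=v\,\widehat G(0)$, whose conditional variance is $v^2u(Z_1,\dots,Z_K)$. Hence
$$
\mathbb E\operatorname{var}(\widehat\Psi\mid\mathcal Z)\ge c_n\int_{B^K}u(x)\,dx
$$
for some $c_n>0$.

For almost every $(x_1,\dots,x_d)\in B^d$, there is an affine $p$ with $p(0)=1$ that vanishes at these $d$ points. Its zero set is a hyperplane meeting the interior of $B$. By (3),
$$
u(x)\ge\Big(\sum_{j=d+1}^Kp(x_j)^2\Big)^{-1}.
$$
Each $p(x_j)$ is a fixed multiple of the signed distance from $x_j$ to the hyperplane. The function $|t|^{-2}$ is not integrable near the origin in $\mathbb R$ or in $\mathbb R^2$, so the integral over the last one or two points diverges. ∎
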